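\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The classification of convex bodies with modular face lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex, face lattice, exposed face, modular, hermitian matrix, projective space, density operator}

\begin{abstract}
A convex body with modular and irreducible face lattice is strictly convex or is
affinely equivalent to the set of positive-semidefinite hermitian matrices of trace 1
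over $\R$, $\C$ or $\Hq$, or of size $3\times 3$ over $\Oc$. We prove this and
classify, more generally, the bodies whose exposed faces, or just whose intersections
of maximal faces, form a modular lattice. In infinite dimensions we classify the closed
cones with modular face lattice that are generated by extreme rays, and we characterize
the density operators on a Hilbert space by their faces.
\end{abstract}
\maketitle

\section{Introduction.}

Let $V$ be a real vector space of any dimension. A \textit{cone} is a set $K\subset V$,
stable under sums and non-negative multiples, with $K\cap -K=\{0\}$. Unless we say
otherwise, $K$ spans $V$ and is \textit{closed}, meaning that it meets every straight
line in a closed set. We write $x\leq y$ if $y-x\in K$. A \textit{face} is a subcone $F$
such that $0\leq x\leq y\in F$ implies $x\in F$. It satisfies $K\cap \spn F=F$. The
smallest face containing $x$ is denoted by $\gen{x}$. The faces form a lattice
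$\mathcal{F}(K)$, with
\[
F\wedge G=F\cap G,\qquad F\vee G=\{z\in K: z\leq f+g\text{ for some }f\in F,\ g\in G\}.
\]
A lattice is \textit{modular} if $F\leq H$ implies $(F\vee G)\wedge H=F\vee (G\wedge H)$,
and \textit{irreducible} if it is not a nontrivial direct product. The \textit{height}
of an element is the supremum of the lengths of the chains below it, so extreme rays have
height 1. A cone is \textit{strictly convex} if all its nonzero proper faces are rays.

A convex set $C$ that spans a hyperplane $\{e=1\}$ of $V$, where $e$ is linear, is a
\textit{section} of the cone $K$ over it and has the same face lattice. If
$K=K_1\oplus K_2$ we write $C=C_1\ast C_2$ for the corresponding sections, and we call $C$
\textit{$\ast$-decomposable} when both are nonempty. A \textit{convex body} is a nonempty
compact convex set of finite dimension.

Cones with modular face lattices were studied in low dimensions by Barker \cite{B}.
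Labardini-Fragoso, Neumann-Coto and Takane \cite[Theorem 1]{LNT} proved that a convex body
with modular irreducible face lattice, if not strictly convex, has dimension 8, 14 or 26 or
admits a face-preserving homeomorphism to a section of a cone of hermitian matrices. In
dimension 5 they obtained a projective equivalence. They asked whether there is always
one when the faces define a classical projective space, and whether two bodies of the same
dimension can define different projective planes. The answers are yes and no: the
homeomorphism can be taken affine, and the only additional body is the octonionic one
(Corollary \ref{bodies}). This is a case of a classification valid in every dimension
(Theorem \ref{cones}). We then show that for convex bodies it is enough to assume
modularity of the lattice of intersections of maximal faces (Theorem \ref{maximal}), and
that modularity singles out the density operators on Hilbert spaces (Theorem \ref{hilbert}).

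The closest result we know comes from incidence geometry. Continuing work of Mazzocca and
Melone \cite{MM} and of Krauss, Schillewaert and Van Maldeghem \cite{KSV}, De Schepper and
Van Maldeghem \cite[Main Result 4.3]{DV} considered sets covered by two or more ovoids of
equal, possibly infinite, dimension, such that any two points lie on one ovoid and the
spans of any two ovoids meet in a point of the set. Over a field with more than two
elements, they showed that these are the Veronese varieties of the planes over quadratic
alternative division algebras. The case of height 3 of Theorem \ref{irreducible} could be
deduced from their result once one proves that the faces of height 2 are smooth and that
their spans meet as the faces do, so we claim little for that case. The idea of
projecting from the span of a maximal flat to get an affine space also belongs to that
literature; see \cite{SV1,SV2} for real and complex Veronese varieties of higher
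dimension, characterized under axioms on tangent spaces. Our proof is direct and treats
all heights together. In Section 3 the sets that play the role of points are not known
to be points, and the method is topological. The characterizations of the same convex sets
by Alfsen and Shultz \cite{AS} and by Barnum and Hilgert \cite{BH} use spectral or
symmetry hypotheses, which are not needed here.

\begin{lemma}\label{subtract}
(a) If $0\neq x\in \gen{k}$, there is a largest $t$ with $k-tx\in K$, and for it
$x\notin \gen{k-tx}$.

(b) Every element of a face of finite height is a finite sum of elements of extreme rays.
\end{lemma}

\begin{proof}
(a) The set of such $t$ is closed. It is bounded above, since otherwise $k/t-x\in K$ for
all large $t$ and so $-x\in K$. If $x\in\gen{k-tx}$, then $t$ can be increased.

(b) If $x,y$ are nonzero elements of a minimal nonzero face, (a) gives $y-tx=0$, so that
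face is a ray. Given $k\neq 0$, apply (a) to an extreme ray of $\gen{k}$ and use induction
on the height of $\gen{k}$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $\mathcal{F}(K)$ is modular and $F\wedge G=\{0\}$. If $v\in \spn F$, $g\in G$
and $v+g\in K$, then $v\in F$. In particular $\spn F\cap \spn G=\{0\}$.
\end{lemma}

\begin{proof}
Suppose $v\notin F$, so that $v\notin K$, and write $v=b-b'$ with $b,b'\in F$. The least $t$
for which $a=v+tb'$ lies in $K$ is positive. We have $a\in F$, and $b'\notin\gen{a}$ by
minimality. But $tb'\leq (v+g)+tb'=a+g$, so $b'\in(\gen{a}\vee G)\wedge F=\gen{a}$, a
contradiction. If $v$ lies in both spans, the first statement applies to $v$ and to $-v$,
so $v=0$.
\end{proof}

We use the following standard facts \cite[Chapter IV]{G}. Suppose that a complete lattice
is modular, that each element is a join of atoms, and that an atom below a join is always
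below a finite subjoin. Then the lattice is relatively complemented and is a direct
product of irreducible lattices. Each factor is the lattice of all flats of a projective
space, possibly of infinite dimension, whose \textit{points} and \textit{lines} are the
elements of height 1 and 2, and whose lines have at least three points. This applies to
$\mathcal{F}(K)$ if it is modular and $K$ is generated by its extreme rays. It also applies
to any modular lattice of finite height in which $0$ is a meet of coatoms, and in that case
every element is a meet of coatoms. Lines of $V$ will always be called straight lines.

\begin{example}\label{matrices}
Let $\F$ be $\R$, $\C$ or $\Hq$ and let $J$ be a set. Let $\F^{(J)}$ be the left vector
space of finitely supported row vectors and $H_J(\F)$ the real vector space of finitely
supported hermitian $J\times J$ matrices. The matrices $v^*v=(\bar v_iv_j)$ generate the
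cone $C_J(\F)$ of positive-semidefinite matrices, and $\mathcal{F}(C_J(\F))$ is the
lattice of subspaces of $\F^{(J)}$.
\end{example}

For $J$ with $n$ elements, where we write $C_n(\F)$, this is \cite[Example 1]{LNT}. In
general a face is the union of its intersections with the finite diagonal blocks.

\begin{example}\label{octonions}
The squares in the Jordan algebra $H_3(\Oc)$ form a cone $C_3(\Oc)$ whose faces define the
octonionic projective plane. Its extreme rays are spanned by the matrices $v^*v$, where
$v\in\Oc^3$ has first nonzero coordinate $1$.
\end{example}

See \cite[Section 3.4]{Baez} and \cite[Example 2]{LNT}. Let $D_n(\F)$ be the section of
$C_n(\F)$ of trace 1, where $n=3$ if $\F=\Oc$. Every compact section of $C_n(\F)$ is
affinely equivalent to $D_n(\F)$. Indeed it has the form $\{A:\tr (A\circ B)=1\}$ with $B$
interior to the cone, and the quadratic representation of $B^{1/2}$ is an automorphism of
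the cone that takes it to $D_n(\F)$ \cite[Chapter III]{FK}.

\section{Cones whose faces define projective spaces.}

Up to Theorem \ref{irreducible}, $K$ is a cone generated by its extreme rays whose face
lattice is modular, irreducible and of height at least 3. We use the same letter for a
point of the projective space and for a nonzero vector on that ray.

Choose a basis (a maximal independent set of points) $(p_j)_{j\in J}$, with
$0,1,2\in J$, and put $I=J\setminus\{0\}$. Let $H_j$ be the join of all $p_i$ with
$i\neq j$. It is a hyperplane of the projective space, so it meets every line. Write $H=H_0$
and let $\pi:V\to W=V/\spn H$ be the projection. Put $\Omega=\pi(K\setminus H)$. As $H$ is
a face, $\Omega$ is stable under sums and does not contain $0$. Let $E$ be the set of
nonzero vectors on the extreme rays outside $H$, and for a face $G$ let
$W_G=\pi(\spn G)$.

\begin{lemma}\label{projection}
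(a) $\pi:E\to\Omega$ is a bijection. If $k\in K$, $x\in E$ and $\pi(k)=\pi(x)$, then
$k-x\in H$.

(b) If $G$ is a face, $x\in E$ and $\pi(x)\in W_G$, then $x\in G$.

(c) If a line $l$ meets $H$ only at $q$, the kernel of $\pi$ on $\spn l$ is $\R q$.
\end{lemma}

\begin{proof}
(a) The second statement is Lemma \ref{key} for the faces $H$ and $\gen{x}$, and it implies
that $\pi$ is injective on $E$. For surjectivity it suffices to see that $\pi(E)$ is stable
under sums. Let $x,x'\in E$ be non-proportional, and let the line $x\vee x'$ meet $H$ at
$q$. Subtracting from $x+x'$ the largest possible multiple of $q$ gives a vector $x''$ in
a proper face of that line. So $x''\in E$ and $\pi(x'')=\pi(x)+\pi(x')$.

(b) Write $\pi(x)=\pi(g_1)-\pi(g_2)$ with $g_i\in G$. Adding an element of $G\setminus H$
to both, we may assume $g_i\notin H$. By (a) we may then assume $g_i\in E\cap G$, and
$g_1\leq x+g_2$. If $g_1$ and $g_2$ are proportional, so are $x$ and $g_2$, by
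injectivity. Otherwise they are two points of the line $x\vee g_2$, and
$x\in g_1\vee g_2\subset G$.

(c) Let $v\in\spn l$ with $\pi(v)=0$, and take $x\in E\cap l$. Since $\gen{x+q}=l$, we
have $x+q\pm\varepsilon v\in l$ for small $\varepsilon$. By (a),
$q\pm\varepsilon v\in H\cap\spn l$, which is the ray $q$.
\end{proof}

\begin{lemma}\label{spread}
The set $Z=W\setminus(\Omega\cup-\Omega)$ is a linear hyperplane of $W$, and $\Omega$ is one
of its sides. For each point $q$ of $H$ there is a nonzero subspace $Z_q$ such that
$Z\cap W_l=Z_q$ for all lines $l$ that meet $H$ only at $q$. Every nonzero element of $Z$
lies in exactly one $Z_q$.
\end{lemma}

\begin{proof}
We first show that $\Omega$ is open in every straight line. Let $x\in E$ and $w\in W$, and
write $w=\pi(x_1)-\pi(x_2)$ with $x_i\in E$. There is $u\in H$ with $x_2\in\gen{x+u}$: take
$u=0$ if $x$ and $x_2$ are proportional, and a nonzero $u\in(x\vee x_2)\wedge H$ otherwise.
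For small $\varepsilon>0$ we get
\[
\pi(x)+\varepsilon w=\pi\big((x+u-\varepsilon x_2)+\varepsilon x_1\big)\in\Omega .
\]
In particular every segment from $\Omega$ to $-\Omega$ meets $Z$. Also, given $x\in E$ and
$0\neq z\in Z$, we can write $\pi(x)+\varepsilon z=\pi(x')$ with $x'\in E$ not proportional
to $x$. So $z\in W_m$ for the line $m=x\vee x'$.

Let $l\neq l'$ be lines that meet $H$ only at $q$. Such pairs exist because the height is
at least 3. Let $0\neq z\in Z\cap W_l$, take $x\in E\cap l'$ and construct $m$ as above.
By Lemma \ref{projection}(b), $m$ lies in the plane $l\vee l'$, so it meets $l$, and in
only one point because $x\notin l$. If that point were some $x_0\in E$, then
$\pi(x_0)+\varepsilon z\in\Omega\cap W_l\cap W_m$ would give a second one, by Lemma
\ref{projection}(b). So the point is $q$, and $m=l'$. Thus $Z\cap W_l\subset W_{l'}$. Since
$W_l\cap W_{l'}$ misses $\pm\Omega$, again by Lemma \ref{projection}(b),
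\[
Z\cap W_l=W_l\cap W_{l'}=Z\cap W_{l'} .
\]
This defines the subspace $Z_q$. By the first paragraph, each nonzero $z\in Z$ lies in some
$Z_q$. The point $q$ is unique, because $x\vee q$ has to contain $x'$.

If $x\in E$ and $z\in Z_q$, the straight line $\pi(x)+\R z$ lies in $W_{x\vee q}$ and
misses $Z_q$, so it lies in $\Omega$. Hence $\Omega+Z=\Omega$. For $z,z'\in Z$, the sum
$z+z'$ is not in $\Omega$, as otherwise $z=(z+z')-z'\in\Omega$. Likewise it is not in
$-\Omega$. So $Z$ is a subspace. It meets every segment from $\Omega$ to $-\Omega$, so it
has codimension 1. Finally $Z_q\neq 0$, because $l$ has at least two points outside $H$
and so $\dim W_l\geq 2$.
\end{proof}

Thus there is a linear functional $f_0$ on $V$ that vanishes on $H$ and is positive on
$K\setminus H$. In the same way each $H_j$ has a functional $f_j$, and we normalize by
$f_j(p_j)=1$.

For $z\in Z$ let $s(z)$ be the element of $E$ with $\pi(s(z))=\pi(p_0)+z$. Then $s$
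parametrizes the points outside $H$, and $f_0\circ s=1$. By Lemma \ref{projection}(b), the
lines that meet $H$ only at $q$ correspond to the cosets of $Z_q$. By Lemma
\ref{projection}(c),
\begin{equation}\label{affine}
\text{on each coset of $Z_q$, the map $s$ is affine modulo $\R q$.}
\end{equation}

For a face $G\subset H$ put $Z_G=Z\cap W_{p_0\vee G}$. By Lemma \ref{projection}(b), this
subspace is the union of $\{0\}$ and the $Z_q$ with $q\in G$. So $G\mapsto Z_G$ is
injective and preserves meets. It also preserves joins. For, if $q\neq q'$ and
$z\in Z_{q\vee q'}$, the lines given by $z+Z_q$ and $Z_{q'}$ are coplanar and meet outside
$H$, so $z\in Z_q+Z_{q'}$; and a join of two nonzero flats is the union of the joins of
their points. Writing $Z_i=Z_{p_i}$, we obtain $Z=\bigoplus_{i\in I}Z_i$. Let $z_i$ denote
the components of $z$. We will use two consequences. If $q\in H\setminus H_i$, then $Z_q$
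projects bijectively onto $Z_i$. And if $q$ is a third point of $p_i\vee p_j$, then $Z_q$ is
the graph of a linear bijection $Z_i\to Z_j$.

\begin{lemma}\label{quadratic}
We have $s=p_0+s_1+s_2$, where $s_1:Z\to V$ is linear, $\pi s_1(z)=z$, and $s_2:Z\to V$ is
homogeneous quadratic. If $0\neq z\in Z_q$, then $s_2(z)$ is a positive multiple of $q$.
There are positive definite quadratic forms $Q_i$ on $Z_i$ with
$f_i(s(z))=f_i(s_2(z))=Q_i(z_i)$.
\end{lemma}

\begin{proof}
Let $i\neq j$ be in $I$. Since $f_i(p_j)=0$, (\ref{affine}) shows that $f_i\circ s$ is
affine on each coset of $Z_j$. It is non-negative, so it is constant there. Hence
$f_i(s(z))=Q_i(z_i)$ for some function $Q_i$ with $Q_i(0)=0$. For $0\neq a\in Z_i$ the point
$s(a)$ of $p_0\vee p_i$ is outside $H_i$, so $Q_i(a)>0$. If $q\in H$ and $f_i(q)=1$, then
(\ref{affine}) says that
\begin{equation}\label{affine2}
s(z)-Q_i(z_i)\,q\quad\text{is affine on each coset of }Z_q .
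\end{equation}

Take for $q$ a third point of $p_i\vee p_j$, so that $Z_q$ is the graph of a bijection $T$.
Applying $f_j$ to (\ref{affine2}), we find that $a\mapsto Q_j(b+Ta)-f_j(q)Q_i(a)$ is affine
for each $b\in Z_j$. Subtracting the case $b=0$, we see that the symmetric function
\[
\beta(b,b')=Q_j(b+b')-Q_j(b)-Q_j(b')
\]
is linear in $b'$, hence bilinear. So $\lambda(b)=Q_j(b)-\frac12\beta(b,b)$ is additive.
From $0\leq Q_j(\pm b/n)=\pm\lambda(b)/n+\beta(b,b)/2n^2$ for all positive integers $n$, we
get $\lambda=0$. Thus each $Q_j$ is a quadratic form.

By (\ref{affine2}) with $q=p_i$, the map $s(z)-\sum_iQ_i(z_i)p_i$ is affine in each $z_i$
separately. So $s$ is polynomial on every finite-dimensional subspace. Each straight line
through $0$ lies in some $Z_q$, and on it $s$ has degree at most 2, by (\ref{affine2}).
Therefore $s$ has degree at most 2. The quadratic part of (\ref{affine2}) gives
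$s_2(z)=Q_i(z_i)q$ for $z\in Z_q$. The other statements follow by comparing homogeneous parts.
\end{proof}

Let $U=\spn(p_1\vee p_2)\cap\ker f_1\cap\ker f_2$, so that
$\spn(p_1\vee p_2)=\R p_1\oplus U\oplus\R p_2$.

\begin{lemma}\label{algebra}
For some $\F\in\{\R,\C,\Hq,\Oc\}$, the spaces $Z_1$, $Z_2$ and $U$ can be linearly
identified with $\F$ so that
\[
s_2(a,b)=|a|^2p_1+\bar ab+|b|^2p_2\qquad\text{for }(a,b)\in Z_1\oplus Z_2 .
\]
The points of $p_1\vee p_2$ other than $p_2$ are $q=p_1+c+|c|^2p_2$ with $c\in\F$, and
$Z_q=\{(a,ac):a\in\F\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{quadratic}, the points of $p_0\vee p_1$ other than $p_1$ are
$p_0+s_1(a)+Q_1(a)p_1$ with $a\in Z_1$. So $s_1$ maps $Z_1$ bijectively onto the common
kernel of $f_0$ and $f_1$ in the span of that line. Exchanging the roles of the basis points,
we see that the points of $p_1\vee p_2$ other than $p_2$ are $p_1+c+Q(c)p_2$ with $c\in U$,
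where $Q$ is a positive definite quadratic form on $U$.

Lemma \ref{quadratic} also gives $s_2(a,b)=Q_1(a)p_1+\gamma(a,b)+Q_2(b)p_2$, with
$\gamma:Z_1\times Z_2\to U$ bilinear. This vector lies on an extreme ray, so
\[
Q(\gamma(a,b))=Q_1(a)\,Q_2(b).
\]
For $q=p_1+c+Q(c)p_2$, the space $Z_q$ consists of $0$ and the pairs $(a,b)$ with $a\neq0$
and $\gamma(a,b)=Q_1(a)c$. If $c\neq 0$, it projects onto both $Z_1$ and $Z_2$. Hence for
unit vectors $e_1\in Z_1$ and $e_2\in Z_2$, the isometries $\gamma(\cdot,e_2):Z_1\to U$ and
$\gamma(e_1,\cdot):Z_2\to U$ are onto. Use them to identify $Z_1$ and $Z_2$ with $U$. Then
$\gamma$ is a multiplication on $U$, with unit $\gamma(e_1,e_2)$, for which $Q$ is
multiplicative. By the theorem of Hurwitz, which holds with no assumption on the dimension
\cite{K}, a unital real algebra with a positive definite multiplicative quadratic form is
$\R$, $\C$, $\Hq$ or $\Oc$ with its usual norm. Now compose the identification of $Z_1$ with
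conjugation, so that $\gamma(a,b)=\bar ab$. For $a\neq0$, the equation $\bar ab=|a|^2c$ has
the unique solution $b=ac$.
\end{proof}

\begin{theorem}\label{irreducible}
Let $K$ be a closed cone generated by its extreme rays. If $\mathcal{F}(K)$ is modular,
irreducible and of height at least 3, then $K$ is linearly isomorphic to $C_3(\Oc)$ or to
$C_J(\F)$, with $\F\in\{\R,\C,\Hq\}$ and $|J|\geq 3$.
\end{theorem}

\begin{proof}
Suppose first that $J=\{0,1,2\}$. Then
$V=\R p_0\oplus s_1(Z)\oplus\R p_1\oplus U\oplus\R p_2$, so
\[
A\mapsto A_{00}\,p_0+s_1(A_{01},A_{02})+A_{11}\,p_1+A_{12}+A_{22}\,p_2
\]
is a linear isomorphism $H_3(\F)\to V$. For $v=(1,a,b)$, $(0,1,c)$ and $(0,0,1)$, it sends
$v^*v$ to $s(a,b)$, $p_1+c+|c|^2p_2$ and $p_2$. So it takes the extreme rays of $C_3(\F)$
onto those of $K$.

Now let $|I|\geq 3$. For $i\neq j$ in $I$, let $\mathcal{T}_{ij}$ be the nonempty set of
linear bijections $Z_i\to Z_j$ whose graph is some $Z_q$. If the graph of a linear map
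$Z_i\to Z_j$ has the form $Z_G$, then $G$ is a point of $p_i\vee p_j$, so the map is zero or
lies in $\mathcal{T}_{ij}$. Let $i,j,k$ be distinct, and let $T\in\mathcal{T}_{ij}$ and
$S\in\mathcal{T}_{jk}$ have graphs $\Gamma_T$ and $\Gamma_S$. The graph of $ST$ is
\[
\Big(\big((\Gamma_T+Z_k)\cap(Z_i+\Gamma_S)\big)+Z_j\Big)\cap(Z_i+Z_k),
\]
which has the form $Z_G$. So $ST\in\mathcal{T}_{ik}$. Also
$\mathcal{T}_{ji}=\mathcal{T}_{ij}^{-1}$.

By Lemma \ref{algebra}, $\mathcal{T}_{12}$ consists of the right multiplications
$R_c:a\mapsto ac$ with $c\neq0$. Take a third index $k$ and $S\in\mathcal{T}_{2k}$. Then
\[
R_cR_{c'}=\big(R_c(R_1^{-1}S^{-1})\big)(SR_{c'})
\in\mathcal{T}_{k2}\mathcal{T}_{1k}\subset\mathcal{T}_{12}.
\]
Evaluating at 1 shows that $R_cR_{c'}=R_{c'c}$. So $\F$ is associative, and $\F\neq\Oc$.

For each $i\in I\setminus\{1,2\}$, identify $Z_i$ with $Z_2=\F$ by an element of
$\mathcal{T}_{2i}$. Then $Z=\F^{(I)}$, and every $\mathcal{T}_{1i}$ consists of right
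multiplications. If $q\in H\setminus H_1$, then $Z_q$ is a graph over $Z_1$. Its projection
to $Z_1\oplus Z_i$ is $(Z_q+\sum_{j\neq 1,i}Z_j)\cap(Z_1+Z_i)$, which has the form $Z_G$ and
so is the graph of a right multiplication, possibly by $0$. Hence $Z_q=\F z$ for a vector
$z$ with $z_1\neq 0$. On $Z_q$ we have $s_2(z)=|z_1|^2q$, if $f_1(q)=1$. Therefore
\begin{equation}\label{scalar}
s_2(\mu z)=|\mu|^2s_2(z)\qquad(\mu\in\F)
\end{equation}
whenever $z_1\neq0$, and then for all $z$, since both sides are polynomial in $z$. It
follows that every $Z_q=\{z:s_2(z)\in\R q\}$ is a left $\F$-subspace. It is 1-dimensional
over $\F$, because it projects bijectively onto some $Z_i$.

Define a quadratic map $\phi$ from $\F^{(J)}=\F\oplus Z$ to $V$ by
\[
\phi(\lambda,z)=|\lambda|^2p_0+s_1(\bar\lambda z)+s_2(z).
\]
By (\ref{scalar}), $\phi(\mu v)=|\mu|^2\phi(v)$. Since $\phi(1,z)=s(z)$ and
$\phi(0,z)=s_2(z)$, the map $\phi$ induces a bijection from the projective space of
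$\F^{(J)}$ to the points of $K$. It is a collineation, because the lines of $K$ outside $H$
are given by the cosets of the $Z_q$, and those in $H$ by the sums $Z_q+Z_{q'}$.

Write $\phi(v)=\sum_i\phi_i(v_i)+\sum_{i<j}\phi_{ij}(v_i,v_j)$, for some ordering of $J$,
with $\phi_i$ quadratic and $\phi_{ij}$ real bilinear. Taking $\mu=\bar v_i$ gives
$\phi_i(v_i)=|v_i|^2\phi_i(1)$ and $\phi_{ij}(v_i,v_j)=\phi_{ij}(1,\bar v_iv_j)$. So
$\phi(v)=\Lambda(v^*v)$ for a linear map $\Lambda:H_J(\F)\to V$, and
$\Lambda(C_J(\F))=K$.

Finally, suppose that $\Lambda(A)=0$. By the spectral theorem,
$A=\sum v_k^*v_k-\sum w_l^*w_l$, where the $v_k$ and $w_l$ together are linearly
independent. As $\phi$ induces a collineation, the vector $\sum\phi(v_k)=\sum\phi(w_l)$ lies
in two faces whose meet is $\{0\}$. So both sums are empty, and $A=0$.
\end{proof}

\begin{theorem}\label{cones}
Let $K$ be a closed cone, of any dimension, that is generated by its extreme rays. Then
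$\mathcal{F}(K)$ is modular if and only if $K$ is a direct sum of strictly convex cones,
copies of $C_3(\Oc)$, and cones $C_J(\F)$ with $\F\in\{\R,\C,\Hq\}$ and $|J|\geq3$.
\end{theorem}

\begin{proof}
The face lattice of a direct sum is the product of the face lattices of the summands, and
the listed cones have modular face lattices. Conversely, if $\mathcal{F}(K)$ is modular, it
is a product of irreducible lattices $\mathcal{F}(K_\alpha)$ for certain faces $K_\alpha$.
Each extreme ray lies in some $K_\alpha$, so $K=\sum K_\alpha$. The sum is direct by Lemma
\ref{key}. The $K_\alpha$ of height at most 2 are strictly convex, and Theorem
\ref{irreducible} applies to the others.
\end{proof}

By Lemma \ref{subtract}(b), the hypothesis on extreme rays is automatic if $K$ has finite
height. So a closed cone whose faces define a projective space of finite dimension at least
2 is itself finite-dimensional. For convex bodies we get the following.

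\begin{corollary}\label{bodies}
A convex body with modular and irreducible face lattice is strictly convex or is affinely
equivalent to $D_n(\R)$, $D_n(\C)$ or $D_n(\Hq)$ with $n\geq3$, or to $D_3(\Oc)$.
\end{corollary}

\section{Maximal faces defining projective spaces.}

Let $C$ be a convex body and $K$ the cone over it. Its \textit{maximal faces} are the
maximal proper ones. They are exposed, and every convex subset of $\partial C$ lies in one
of them. Their intersections, together with $C$, form a lattice $\mathcal{M}(C)$ of finite
height. Its least element is $\emptyset$, because the ray from a boundary point $x$ through
an interior point leaves $C$ at a point that shares no proper face with $x$.

If the lattice of all faces, or the lattice of exposed faces, is modular, then each of its
elements is a meet of coatoms, so it equals $\mathcal{M}(C)$. Modularity of
$\mathcal{M}(C)$ is therefore the weakest of the three conditions. It is strictly weaker than
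modularity of the face lattice: the convex hull of two distinct discs of equal radius in the
plane satisfies it, although two of its atoms are segments.

In the lemmas of this section $\mathcal{M}(C)$ is modular of height $n\geq2$. Its elements
will be called \textit{flats}, and heights and joins are taken in $\mathcal{M}(C)$. Let
$X_j$ be the set of flats of height $j$ and $E_j\subset C$ their union. Thus
$E_0=\emptyset$ and $E_{n-1}=\partial C$. For $A,B\subset C$, let $[A,B]$ be the union of the
segments from $A$ to $B$. The first lemma adapts the argument of \cite[Lemma 2]{LNT}.

\begin{lemma}\label{compact}
For $0<j<n$, the set $X_j$ has a compact metrizable topology for which
$\{(y,N):y\in N\}$ is closed in $C\times X_j$. Hence $E_j$ is compact, and the map
$E_j\setminus E_{j-1}\to X_j$ that sends a point to the flat containing it is continuous.
\end{lemma}

\begin{proof}
Let $N_i\in X_j$ converge to $D$ in the Hausdorff metric, and let $h(D)$ be the smallest flat
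containing $D$. We claim that $h(D)\in X_j$. A flat of height greater than $n-j$ meets every
$N_i$, so it meets $D$. Applied to a complement of $h(D)$, this shows that $h(D)$ has height
at least $j$. For the other inequality use downward induction on $j$. As $D$ is a convex
subset of $\partial C$, we have $h(D)\neq C$, which settles $j=n-1$. If $j<n-1$, take an atom
$p$ disjoint from $h(D)$. For large $i$ the flat $p\vee N_i$ has height $j+1$, and a
subsequence converges to a set $D'\supset D\cup p$. By induction $h(D')$ has height $j+1$,
and it properly contains $h(D)$. This proves the claim.

Give $X_j$ the quotient topology induced by $h$ from the compact closure of $X_j$ in the
Hausdorff metric. Suppose $h(D_i)=h(D_i')$, $D_i\to D$ and $D_i'\to D'$. Then $D$ and $D'$
lie in a subsequential limit of the $h(D_i)$, so the claim gives $h(D)=h(D')$. The
equivalence relation is thus closed, and $X_j$ is compact and metrizable. The set
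$\{(y,N):y\in N\}$ is the image of the compact set $\{(y,D):y\in D\}$. The last map in the
statement has closed graph and compact target, so it is continuous.
\end{proof}

The next lemma is an argument of Vietoris--Begle type. Call a locally compact Hausdorff
space \textit{null} if its sheaf cohomology with compact supports and coefficients in
$\mathbb{Z}/2$ vanishes in all degrees. We need three standard facts \cite{I}.

(i) If $A$ is closed in $Y$ and two of the spaces $Y$, $A$, $Y\setminus A$ are null, so is the
third. If $Y$ and $A$ are compact and contractible, $Y\setminus A$ is null. Both statements
come from the exact sequence of the pair.

(ii) If all fibres of a continuous map of locally compact Hausdorff spaces are null, its
domain is null. This is the Leray spectral sequence with compact supports.

(iii) A nonempty manifold without boundary is not null, by Poincar\'e duality.

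\begin{lemma}\label{cover}
Let $B$ be a closed subset of $\partial C$. If $B\cap N$ is nonempty and star-shaped for
every flat $N\neq\emptyset,C$, then $B=\partial C$.
\end{lemma}

\begin{proof}
Let $Y=\partial C\setminus B$. We prove by induction on $k\geq 1$ that for each flat $N$ of
height $k$ the space $Y\cap N\cap E_{k-1}$ is null, and that $(Y\cap N)\setminus E_{k-1}$ is
null if $k<n$.

For $0<j<k$, Lemma \ref{compact} gives a continuous map from
$Y\cap N\cap(E_j\setminus E_{j-1})$ to $X_j$. Its fibre over $N'$ is
$(Y\cap N')\setminus E_{j-1}$ if $N'\subset N$, and is empty otherwise. By induction and (ii)
its domain is null. Repeated use of (i) shows that $Y\cap N\cap E_{k-1}$ is null. If $k<n$,
then $Y\cap N=N\setminus(B\cap N)$ is null by (i), and hence so is
$(Y\cap N)\setminus E_{k-1}$.

For $k=n$ we find that $Y$ is null. It is an open subset of a sphere, so it is empty by (iii).
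\end{proof}

\begin{lemma}\label{segments}
(a) $C=[E_1,H]$ for every maximal face $H$. Each flat is the convex hull of its atoms.

(b) If $\mathcal{M}(C)$ is reducible, then $C=C_1\ast C_2$ with $C_i\neq\emptyset$, and
$\mathcal{M}(C)\cong\mathcal{M}(C_1)\times\mathcal{M}(C_2)$.
\end{lemma}

\begin{proof}
(a) The set $B=[E_1,H]\cap\partial C$ is closed. Let $N\neq\emptyset,C$ be a flat. If
$N\cap H=\emptyset$, then $N$ is an atom and $B\cap N=N$. Otherwise, as $N$ is a face,
$B\cap N=[E_1\cap N,H\cap N]$, which is star-shaped about any point of $H\cap N$. So
$B=\partial C$ by Lemma \ref{cover}. An interior point lies on a segment from $H$ to
$\partial C$, so it too is in $[E_1,H]$. For a flat $N$ of height at least 2, choose
$H\not\supset N$. Then $N=[E_1\cap N,H\cap N]$, and the second statement follows by induction.

(b) Let $C_1$ and $C_2$ be the flats at the top of the two factors, and $K_1,K_2$ the cones
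over them. Each atom lies in one of them, so $K=K_1+K_2$ by (a). Suppose that
$0\neq v\in\spn K_1\cap\spn K_2$. A straight line in the direction $v$ through an interior
point of $K$ meets some maximal face, and the functional exposing that face does not vanish on
$v$. But every maximal face contains $K_1$ or $K_2$, a contradiction. So $K=K_1\oplus K_2$.
The maximal faces of this sum have the form $H_1\oplus K_2$ or $K_1\oplus H_2$, with $H_i$
maximal in $K_i$, which gives the last statement.
\end{proof}

\begin{lemma}\label{good}
If $n\geq 3$, every atom is disjoint from some maximal face $H$ whose relative boundary lies
in $E_{n-2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, the map that sends each element of $X_{n-1}$ to itself, regarded as a
compact subset of $C$, is upper semicontinuous. By Fort's theorem \cite{Fo}, an upper
semicontinuous map from a compact metric space to the nonempty compact subsets of a metric
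space is continuous on a dense set. The maximal faces disjoint from a given atom form a
nonempty open set, so one of them, $H$, is a point of continuity.

Let $T$ be a small closed ball centered in the relative interior of $H$, so that $T\cap H$ lies
in that relative interior. There is an open neighborhood $O$ of $H$ in $X_{n-1}$ all of whose
elements meet $T$. Let
\[
B=E_{n-2}\ \cup\ \bigcup_{H'\notin O}H'\ \cup\ \bigcup_{H'\in X_{n-1}}[E_{n-2}\cap H',\,T\cap H'].
\]
This set is compact by Lemma \ref{compact}. It contains every proper flat that is not in $O$.
Distinct maximal faces meet inside $E_{n-2}$, so for $H'\in O$ we have
$B\cap H'=[E_{n-2}\cap H',T\cap H']$, which is star-shaped. Lemma \ref{cover} now gives
$H=[E_{n-2}\cap H,T\cap H]$. A point of this set outside $E_{n-2}$ lies in the relative
interior of $H$.
\end{proof}

\begin{lemma}\label{atoms}
If $\mathcal{M}(C)$ is irreducible and $n\geq3$, every atom is a single point.
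\end{lemma}

\begin{proof}
Let $p$ be an atom and take $H$ as in Lemma \ref{good}. We pass to cones, keeping the names of
the flats. As in Section 2, let $\pi:V\to V/\spn H$ and $\Omega=\pi(K\setminus H)$, and let $E$
be the set of nonzero vectors in the atoms not contained in $H$.

Suppose that $x\in E$, $k\in K$ and $\pi(k)=\pi(x)$. We claim that $v=k-x\in H$. If not, take
$u$ in the relative interior of $H$ and the least $t$ with $a=v+tu\in K$. Then $t>0$ and $a$ is
in the relative boundary of $H$, so $a$ lies in a flat $N$ properly contained in $H$. If $p'$
is the atom containing $x$, the equation $k+tu=x+a$ gives $u\in(p'\vee N)\wedge H=N$, which
is impossible.

By this claim and Lemma \ref{segments}(a), $\pi:E\to\Omega$ is a bijection, and its inverse
$\sigma$ satisfies $\sigma(\pi(k))\leq k$ for $k\in K\setminus H$. For such $k$, and $u$ as
above, no maximal face contains $k+u$. So every point of $\Omega$ is the image of an interior
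point of $K$. It follows that $\Omega$ is open and that $\sigma$ is locally bounded. Since $E_1$
is compact, $\sigma$ is continuous. For a flat $N$ put $P_N=\sigma^{-1}(N)$. This set is closed
in $\Omega$, and it is convex because
\begin{equation}\label{subadd}
\sigma(y+y')\leq\sigma(y)+\sigma(y').
\end{equation}

Let $l\not\subset H$ be a flat of height 2. We show that $P_l$ is open in its span. Suppose
that $b\in P_l$ is not in the relative interior, and let $z$ be any relative interior point. For
small $\varepsilon>0$, the vector $y=b-\varepsilon z$ lies in $\Omega\setminus P_l$. The atoms
containing $\sigma(y)$ and $\sigma(z)$ span a flat $m\neq l$ of height 2, and $\sigma(b)\in m$ by
(\ref{subadd}). So $\sigma(z)$ and $\sigma(b)$ lie in the same atom $l\wedge m$. As $z$ was
arbitrary and $\sigma$ is continuous, $\sigma(P_l)$ lies in the atom containing $\sigma(b)$. But
$l$ contains at least two atoms outside $H$, a contradiction.

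Thus $P_l$ is open and closed in the convex set $\Omega\cap\spn P_l$, and equals it. Since $p$
is the meet of two such flats $l$, we get $P_p=\Omega\cap S$ for a subspace $S$. So $P_p$ is
open in $S\setminus\{0\}$. It is also closed there, because $\pi$ maps the compact section of
$p$ into $\Omega$. It is nonempty and is disjoint from $-P_p$. So $S\setminus\{0\}$ is
disconnected, and $\dim S=1$. As $\pi$ is injective on $p$, the cone $p$ is a ray.
\end{proof}

\begin{theorem}\label{maximal}
Let $C$ be a convex body. The intersections of maximal faces of $C$ form a modular lattice if
and only if $C=C_1\ast\dots\ast C_m$, where each $C_i$ is affinely equivalent to some
$D_n(\F)$ with $n\geq 3$ or has pairwise disjoint maximal faces.

The exposed faces of $C$ form a modular lattice if and only if the same holds with the second
alternative replaced by: every nonempty proper exposed face of $C_i$ is maximal.
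\end{theorem}

\begin{proof}
Both lattices turn $\ast$ into the direct product, and lattices of height at most 2 are
modular. So the conditions are sufficient. If the lattice of exposed faces is modular, it
equals $\mathcal{M}(C)$, so the second statement follows from the first. By Lemma
\ref{segments}(b) we may assume that $\mathcal{M}(C)$ is modular and irreducible. If its height
is at most 2, the maximal faces are pairwise disjoint. So let the height be at least 3. By
Lemmas \ref{segments}(a) and \ref{atoms}, the atoms are exactly the extreme points.

Let $x\neq x'$ be extreme points, $l=x\vee x'$, and $y$ the midpoint of $x$ and $x'$. For an
atom $q$ of $l$, the join of $q$ with a complement of $l$ is a maximal face $H$ with
$H\cap l=q$. By Lemma \ref{segments}(a), $y$ lies on a segment from an extreme point to a point
of $H$. It is not an endpoint, since $y$ is not extreme and $H\cap l=q$. So the segment lies in
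$l$ and ends at $q$. Hence every face containing $x$ and $x'$ contains all the atoms of $l$.

The extreme points of any face therefore form a subspace of the projective space, that is, they
are the atoms of a flat. The face and the flat are both the convex hull of these points, so they
coincide. Thus $\mathcal{M}(C)$ is the whole face lattice, and Corollary \ref{bodies} applies.
\end{proof}

\section{Complete convex sets and Hilbert spaces.}

The cones $C_J(\F)$ with $J$ infinite contain only matrices of finite rank. We now consider
their completions. Let $C$ be the section $\{e=1\}$ of a cone $K$, and put
\[
\|v\|_K=\inf\{e(k_1)+e(k_2):v=k_1-k_2,\ k_1,k_2\in K\}.
\]
This is the \textit{base norm}, and it depends only on the affine structure of $C$. Call $C$
\textit{complete} if $\|\cdot\|_K$ is a norm for which $C$ is complete. In that case $K$ is
complete too, and so it is closed.

\begin{example}\label{density}
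Let $\mathfrak{H}$ be a Hilbert space over $\R$, $\C$ or $\Hq$, and let $D(\mathfrak{H})$ be
the set of its density operators (positive operators of trace 1). The base norm is the trace
norm, so $D(\mathfrak{H})$ is complete. The lattice of all its faces, closed or not, is modular.
\end{example}

This is a form of the modularity of the lattice of operator ranges \cite{FW}. To check it, let
$F\subset H$ and $G$ be faces of the cone of positive trace class operators, and let $z\in H$
satisfy $z\leq f+g$ with $f\in F$, $g\in G$. Douglas' lemma \cite{D}, whose proof is the same
over the three fields, says that $AA^*\leq BB^*$ implies $A=BX$ for a contraction $X$. Applied
to the row $B=(f^{1/2},g^{1/2})$, it gives $z^{1/2}=f^{1/2}Y+g^{1/2}X$ with $X,Y$ contractions.
Put $g'=g^{1/2}XX^*g^{1/2}$. Then $g'\leq g$ and $g'\leq 2(z+f)$, so $g'\in G\wedge H$. As
$z\leq 2(f+g')$, we get $z\in F\vee(G\wedge H)$.

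The next proof imitates the shorting of a positive operator to a subspace \cite{AT}.

\begin{lemma}\label{isometry}
Suppose that $\mathcal{F}(K)$ is modular, and let $S$ be the cone generated by the extreme rays
of $K$. Then $S$ is a face of $K$, and $\|v\|_S=\|v\|_K$ for all $v\in\spn S$.
\end{lemma}

\begin{proof}
In a modular lattice a finite join of atoms has finite height. So by Lemma \ref{subtract}(b),
$S$ is the directed union of the faces of finite height, and it is a face.

Clearly $\|v\|_K\leq\|v\|_S$. Choose a face $F$ of finite height with $v\in\spn F$, and let
$v=k_1-k_2$ with $k_i\in K$. Write $k_1=a+k$, with $a\in F$ and $k\in K$, so that
$\gen{k}\wedge F$ has the least possible height. By Lemma \ref{subtract}(a) this face is
$\{0\}$. Since $(a-v)+k=k_2\in K$, Lemma \ref{key} gives $a-v\in F$. So $v=a-(a-v)$ is a
difference of elements of $S$, with $a\leq k_1$ and $a-v\leq k_2$. Hence
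$\|v\|_S\leq e(k_1)+e(k_2)$.
\end{proof}

\begin{theorem}\label{hilbert}
Let $C$ be a complete convex set that is not $\ast$-decomposable. Assume that the convex hull
of its extreme points is dense in the base norm and is not strictly convex. Then the face
lattice of $C$ is modular if and only if $C$ is affinely equivalent to $D_3(\Oc)$ or to
$D(\mathfrak{H})$, for a real, complex or quaternionic Hilbert space $\mathfrak{H}$ of
dimension at least 3.
\end{theorem}

\begin{proof}
Sufficiency is given by Examples \ref{octonions} and \ref{density}. Suppose that
$\mathcal{F}(K)$ is modular. By Lemma \ref{isometry}, $S$ is a closed cone in $\spn S$ with
modular face lattice, and $K$ is isomorphic to the closure of $S$ in the completion of
$(\spn S,\|\cdot\|_S)$.

If $S=S_1\oplus S_2$, then $\|v_1+v_2\|_S=\|v_1\|_{S_1}+\|v_2\|_{S_2}$, so $K$ is the direct
sum of the completions of $S_1$ and $S_2$. Hence $S$ is indecomposable. By Theorem \ref{cones}
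it is $C_3(\Oc)$ or some $C_J(\F)$ with $|J|\geq3$. In the first case $K=S$, and $C$ is a
compact section of $C_3(\Oc)$.

In the second case $v\mapsto e(v^*v)$ is a positive definite hermitian form on $\F^{(J)}$. Let
$\mathfrak{H}$ be the completion for this form. Then $S$ is the cone generated by the rank 1
projections onto vectors of the dense subspace $\F^{(J)}$, and $e$ is the trace. Each element of
$\spn S$ is supported on a finite-dimensional subspace of $\F^{(J)}$, so its positive and
negative parts lie in $S$. Therefore $\|\cdot\|_S$ is the trace norm. The completion of $S$ is
the cone of positive trace class operators on $\mathfrak{H}$, and $C$ corresponds to
$D(\mathfrak{H})$.
\end{proof}

None of the hypotheses of Theorem \ref{cones} can simply be dropped.

The matrices of $C_n(\R)$ whose range is spanned by rational vectors form a cone that is
generated by its extreme rays but is not closed. Its face lattice is the lattice of subspaces of
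$\mathbb{Q}^n$.

The cone of non-negative binary quartic forms has height 3, and any two of its maximal faces
share a ray, so its face lattice is lower semimodular. In the dual cone any two extreme rays span
a 2-dimensional face, and the face lattice is upper semimodular. Neither lattice is modular, so
neither half of modularity is enough.

Finally, the argument after Example \ref{density} applies to the positive cone of any von Neumann
algebra, since $X$ and $Y$ can be chosen in the algebra. A factor of type $\mathrm{II}_1$ thus
gives a closed cone with modular face lattice and no extreme rays. Our results do not classify
such cones.

\bigskip

Question: \textit{Which closed cones with no extreme rays have modular face lattices?}

\end{document}
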